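\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,a4wide,hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\SG}{\mathsf G}
\newcommand{\SV}{\mathsf V}
\newcommand{\SK}{\mathsf K}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\delta}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\title{The walk behind the tree, with application to near-critical dimers with an arbitrary drift}
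\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider weighted directed planar graphs satisfying a uniform crossing estimate. We prove that the branches of the wired spanning tree have a scaling limit if and only if the random walk has one, and that the two limits determine each other. The limit of the walk is arbitrary. If the vertices have bounded density, the whole tree and the height function of the Temperleyan dimer model then converge as well. As an application, we prove universality of near-critical trees and dimers for every bounded continuous drift, and we identify the law of the limiting height function by a fermionic formula. This extends results of Berestycki and Haunschmid-Sibitz, of Rey, and of Berestycki, Mason and Rey, in which the graph is a lattice or is isoradial and the drift is a gradient with non-negative associated mass.
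\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{rooted spanning tree} of a finite graph gives every vertex except the root one outgoing edge, without creating a cycle. Given conductances $c_{(x,y)}$ on the directed edges, one samples a tree with probability proportional to the product of the conductances of its edges. By Wilson's algorithm \cite{Wilson}, its branches are loop-erasures of the random walk with these conductances. When the graph is planar, Temperley's bijection \cite{KPW} turns the tree into a dimer configuration, whose height function records the winding of the branches.

In the \emph{critical} case, the walk converges to Brownian motion. The branches then converge to $SLE_2$ \cite{LSW,YY} and the height function to the Gaussian free field \cite{BLR}, on very general planar graphs. In the \emph{near-critical} case, first studied for dimers by Chhita \cite{Chhita}, the walk converges to a diffusion
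\begin{equation}\label{eq:sde}
 dX_t=\alpha(X_t)\,dt+dB_t .
\end{equation}
Here the known results rest on the Doob transform, which relates the drifted walk to a killed walk, and hence to massive $SLE_2$ \cite{MS,CW}. This requires
\begin{equation}\label{eq:gradient}
 \alpha=\nabla V\qquad\text{and}\qquad \Delta V+|\nabla V|^2\ge 0 .
\end{equation}
Berestycki and Haunschmid-Sibitz \cite{BHS} obtained scaling limits for dimers on the square and hexagonal lattices under \eqref{eq:gradient}, as well as a convergence theorem for loop-erased killed walks on general planar graphs. Rey \cite[Theorem 1.5]{Rey} proved convergence of the tree and of the height function on isoradial graphs, for constant $\alpha$. Berestycki, Mason and Rey \cite{BMR} treated isoradial graphs with a smooth drift satisfying \eqref{eq:gradient} strictly and, under further assumptions, identified the limiting height function with the sine-Gordon field at the free fermion point.

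The goal of this paper is to remove the assumption of isoradiality and both conditions in \eqref{eq:gradient}. We deduce this from a theorem in which the limit of the walk is not prescribed at all.

\subsection{General results}

Let $\d\to0$ along a sequence. Let $\SG_\d$ be an infinite, connected, locally finite graph drawn in $\C$ with non-crossing straight edges. Its directed edges carry conductances $c_{(x,y)}\ge0$, not necessarily symmetric, which define a random walk $X$. We use the following hypotheses, where $C_0$ does not depend on $\d$.
\begin{enumerate}[label=(H\arabic*)]
\item \emph{Mesh.} Every face has diameter at most $C_0\d$.
\item \emph{Uniform crossing estimate.} Let $C_0\d\le r\le1$. Consider a horizontal or vertical $3r\times r$ rectangle and the discs of radius $r/4$ centered in its two end squares. From any vertex of one disc, $X$ reaches the other disc before leaving the rectangle with probability at least $1/C_0$.
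\item \emph{Bounded density.} Every disc of radius $\d$ contains at most $C_0$ vertices.
\end{enumerate}

Let $\Omega$ be any bounded simply connected domain. Let $\Omega_\d$ be bounded simply connected domains whose boundaries are unions of edges, such that the closure and the complement of $\Omega_\d$ converge to those of $\Omega$ in the Hausdorff distance. Let $\SV_\d$ be the set of vertices in $\Omega_\d$. We identify all other vertices to a root $o$, and denote by $\cT_\d$ the random spanning tree rooted at $o$ and by $\gamma_x$ its branch from $x$.

To define the dimer model one removes a face $r_\d$ of $\Omega_\d$ with a marked side on $\partial\Omega_\d$. Let $\psi_{\d,z}:\Omega_\d\to\D$ be the conformal map sending $z$ to $0$ and the midpoint of this side to $1$. We assume that $r_\d$ converges to a prime end $\mathsf r$ of $\Omega$, meaning that $\psi_{\d,z}$ converges to the map $\psi_z:\Omega\to\D$ which sends $z$ to $0$ and $\mathsf r$ to $1$. The centered height function is denoted by $\bar h_\d$. Curves are always considered up to reparametrization; see Section~\ref{sec:def} for these definitions.

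\begin{Thm}\label{thm:main}
Assume (H1) and (H2). The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item For every $x\in\Omega$ there is a law $P_x$ such that, for all vertices $x_\d\to x$, the walk from $x_\d$ stopped on leaving $\Omega_\d$ converges in law to $P_x$.
\item For all $k$ and all vertices $x_{j,\d}\to x_j\in\Omega$, $1\le j\le k$, the branches $(\gamma_{x_{j,\d}})_{j\le k}$ converge jointly in law.
\end{enumerate}
In this case, the family $(P_x)$ and the limiting laws of the branches determine each other.

If moreover (H3) holds, then $(\cT_\d,\bar h_\d)$ converges in law to a pair $(\cT,h)$, in the Schramm topology for the tree and in $H^{-s}_{\mathrm{loc}}(\Omega)$, for every $s>0$, for the height function. The law of $(\cT,h)$ depends only on $\Omega$, $\mathsf r$ and $(P_x)$. For distinct $z_1,\dots,z_n\in\Omega$, the limit
\[
 \cM_n(z_1,\dots,z_n)=\lim_{\d\to0}\E\big[\bar h_\d(z_1)\cdots\bar h_\d(z_n)\big]
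\]
exists. The function $\cM_n$ is locally integrable on $\Omega^n$, is the $n$-point function of $h$, and tends to $0$ when one variable tends to $\partial\Omega$.
\end{Thm}

\begin{Rem}
The proof uses (H2) only in a bounded region. Suppose that (H1) holds and that the walk converges, locally uniformly in its starting point in $\C$, to \eqref{eq:sde} with $\alpha$ bounded. Then (H2) holds in such a region once $\d$ is replaced by a sequence tending to $0$ more slowly. So in this case the branches converge with no crossing hypothesis, as in \cite{YY} for $\alpha=0$.
\end{Rem}

Since $(P_x)$ is arbitrary, the Loewner equation is not available. We use instead an idea of Cai \cite{Cai}, whose \emph{entangled multipath loop-erased walk} and \emph{Green function test} characterize $SLE_2$ by the fact that adding Brownian loops to it recovers the Brownian trace. Cai, Croydon, Li and Shiraishi \cite{CCLS} used this test to prove universality for reversible three-dimensional networks with a Brownian limit. Our Lemma~\ref{lem:cai} is a version of Cai's identity, and the moment argument in Proposition~\ref{prop:lerw} follows his test. What we add at this step is Lemma~\ref{lem:F}: the loop term converges as soon as the walk does, without reversibility. For Brownian limits, convergence of the loop soup is studied in \cite{Pang}.

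For the height function, we follow Berestycki, Laslier and Ray \cite{BLR} in truncating the winding. Their multiscale coupling is replaced by a short determinant computation (Lemma~\ref{lem:mixing}).

\subsection{Applications}

Let $\alpha:\Omega\to\C\simeq\R^2$ be bounded and continuous. Let $P^\alpha_x$ be the law of the solution of \eqref{eq:sde} started at $x$ and stopped on $\partial\Omega$, and put $L=\Delta+2\langle\alpha,\nabla\rangle$. For $z\in\Omega$, let $\cG(\cdot,z)$ be the complex function on $\Omega\setminus\psi_z^{-1}([0,1))$ such that:
\begin{itemize}
\item $\cG(\cdot,z)+\frac1{2\pi}\log\psi_z$, with argument in $(0,2\pi)$, extends to a bounded $C^1$ function on $\Omega\setminus\{z\}$;
\item $\cG(\cdot,z)$ and its continuations across the slit are weak solutions of $Lu=0$;
\item $\cG(x,z)\to0$ when $\psi_z(x)$ tends to a point of $\partial\D\setminus\{1\}$.
\end{itemize}
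It exists and is unique by Lemma~\ref{lem:Kinv}. Its real part is the Green function of $-L$. Its gradient is single-valued, and for $x\neq z$ we define an $\R$-linear map $S(z,x):\C\to\C$ by
\[
 S(z,x)\zeta=-\partial_\zeta\cG(x,z),
\]
where $\partial_\zeta$ is the derivative with respect to $x$ in the direction $\zeta$. Below, $\tr$ is the trace over $\R$.

\begin{Thm}\label{thm:drift}
Assume (H1)--(H3), and that (i) holds with $P_x=P_x^\alpha$. For $\xi_1,\dots,\xi_n\in\C$, away from the diagonals and in the sense of distributions,
\begin{equation}\label{eq:fermion}
 \partial_{\xi_1}\cdots\partial_{\xi_n}\cM_n(z_1,\dots,z_n)
 =\sum_{\pi}\sgn(\pi)\prod_{\mathfrak c\text{ cycle of }\pi}\tr\prod_{j\in\mathfrak c}\big(-i\xi_j\,S(z_j,z_{\pi(j)})\big).
\end{equation}
Here $\partial_{\xi_j}$ acts on $z_j$, the sum is over permutations without fixed points, and the last product is taken in cyclic order. Together with the vanishing at the boundary, \eqref{eq:fermion} determines the functions $\cM_n$, and these determine the law of $h$. For fixed $x$ and $\zeta$, the function $F=S(\cdot,x)\zeta$ satisfies
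\begin{equation}\label{eq:vekua}
 \bar\partial F=\alpha\,\Re F\qquad\text{in }\Omega\setminus\{x\}.
\end{equation}
\end{Thm}

Every such drift is realized on every isoradial graph. Set $\alpha=0$ outside $\Omega$.

\begin{Prop}\label{prop:iso}
Let $\SG_\d$ be isoradial with mesh $\d$ and half-angles $\bar\theta_{xy}$ bounded away from $0$ and $\pi/2$. Let
\[
 c_{(x,y)}=\tan(\bar\theta_{xy})\big(1+\langle\alpha(x),y-x\rangle+\eps_\d(x,y)\big),
\]
where $\eps_\d=O(\d)$ uniformly and $\eps_\d=o(\d)$ on compact subsets of $\Omega$. Then the hypotheses of Theorem~\ref{thm:drift} hold.
\end{Prop}

Up to a global factor, the Doob transform of the $Z$-invariant massive walk studied in \cite{Rey} is the case $\alpha\equiv2Me^{i\bar u}$. The rotation field $\alpha(z)=iz$, which is not a gradient, and the confining field $\alpha(z)=-z$, whose mass is negative near $0$, are examples outside \eqref{eq:gradient}.

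\begin{Rem}\leavevmode
\begin{itemize}
\item By universality, the descriptions of the limit known for particular drifts hold on all our graphs. This applies to massive $SLE_2$ in \cite{BHS,Rey} and to the sine-Gordon field in \cite{BMR}.
\item Let $\sigma$ solve $\bar\partial\sigma=\alpha/2$. Replacing $S(z,x)$ by $e^{-\sigma(z)}S(z,x)e^{\sigma(x)}$ leaves \eqref{eq:fermion} unchanged and turns \eqref{eq:vekua} into the massive Dirac equation
\[
 \bar\partial F=\mu\overline F,\qquad \mu=\tfrac12\alpha\,e^{-2i\Im\sigma}.
\]
If $\alpha=\nabla V$, one can take $\sigma=V$, which gives the equation of \cite{BMR}. In general $\Delta\Im\sigma=\operatorname{curl}\alpha$, so the curl of the drift rotates the phase of the mass.
\item Let $\phi:(\Omega,\mathsf r)\to(\Omega',\mathsf r')$ be conformal, and suppose that $\alpha'=(\alpha/\overline{\phi'})\circ\phi^{-1}$ is bounded. Then $\cG'(\phi(x),\phi(z))=\cG(x,z)$. By Theorem~\ref{thm:drift}, the limit $h'$ associated with $\alpha'$ is therefore such that $h'\circ\phi$ has the law of $h$.
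\end{itemize}
\end{Rem}

\subsection{Perspectives}
For a general drift we identify $h$ through its fermionic correlations. We do not construct the corresponding sine-Gordon Gibbs measure, and we do not compute the Loewner driving function of the branches. The method also gives no rate of convergence.

\subsection{Organization of the paper}
\begin{itemize}
\item Section~\ref{sec:prelim} contains the definitions and the a priori estimates.
\item Section~\ref{sec:tree} proves the statements of Theorem~\ref{thm:main} on trees.
\item Section~\ref{sec:height} proves those on the height function.
\item Section~\ref{sec:drift} proves Proposition~\ref{prop:iso} and Theorem~\ref{thm:drift}.
\item Appendix~\ref{app} derives the a priori estimates from the crossing estimate.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{First definitions}\label{sec:def}

We assume (H1) and (H2) throughout. Constants $C,c>0$ may depend on $C_0$, on $\diam\Omega$ and on parameters fixed in the statement at hand, but never on $\d$. In all estimates, radii lie between a sufficiently large multiple of $\d$ and a fixed multiple of $\diam\Omega$.

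\paragraph{Curves and obstacles.}
Paths are interpolated linearly. The distance between two curves is the infimum of the uniform distance over increasing reparametrizations. An \emph{obstacle} is a connected set of vertices containing $\SV_\d^c$. Since $\partial\Omega_\d$ is connected, $\SV_\d^c$ is itself an obstacle. We write $\tau(O)$ for the hitting time of $O$ and
\[
 \Pi_Og(x)=\E_x\,g(X_{\tau(O)}).
\]
Harmonicity refers to the transition matrix $Q$ of $X$. By Wilson's algorithm, conditionally on some branches, $\gamma_x$ begins with the loop-erasure of the walk from $x$ stopped on the obstacle formed by these branches and $\SV_\d^c$.

\paragraph{The Schramm topology.}
Following \cite{Schramm}, we encode $\cT_\d$ by the set of triples $(x,y,\omega_{xy})$, $x,y\in\SV_\d$. Here $\omega_{xy}$ is the path from $x$ to $y$ in the tree, possibly through $o$, seen as a compact subset of $\C$. Paths, and then sets of triples, are compared in the Hausdorff distance.

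\paragraph{Dimers.}
The black vertices of the double graph are the vertices of $\SV_\d$ and the faces of $\Omega_\d$ other than $r_\d$. Its white vertices are the edges inside $\Omega_\d$. An edge $xy$ is joined to $x$ with weight $c_{(x,y)}$ and to each adjacent face with weight $1$. Temperley's bijection \cite{KPW} matches each vertex with its outgoing edge in $\cT_\d$, and each face with its outgoing edge in the dual tree rooted at $r_\d$.

The inner faces of the double graph are \emph{corners} $(v,f)$, formed by a vertex and an adjacent face. Up to a deterministic reference flow, the height $h_\d$ increases by $1$ when one crosses a dimer with its white end on the right. It is deterministic on the outer face. A bar over a real random variable denotes centering, and $\bar h_\d$ is extended to a function which is constant on each corner.

A \emph{cut} from $f$ is a curve in $\Omega_\d$ from a point of $f$ to the marked side of $r_\d$. Let $n_f(\omega)$ be the algebraic number of crossings of the cut by a path $\omega$, counted positively from right to left. The winding formula of \cite{KPW} can be written
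\begin{equation}\label{eq:KPW}
 h_\d(v,f)=n_f(\gamma_v)+\text{a deterministic constant}.
\end{equation}
To check this, note that changing the cut changes $n_f(\gamma_v)$ by a constant. Turning around $v$ across an edge $e$ changes $n_f(\gamma_v)$ by the signed indicator that $\gamma_v$ starts with $e$. Moving along a side $e=vv'$ of $f$ changes it, up to a constant, by the crossing number of the cycle formed by $e$, $\gamma_{v'}$ and the reversal of $\gamma_v$. Computed with the dual branch from $f$ as the cut, this is the signed indicator that this branch starts across $e$. These are the increments of the height.

\paragraph{Conformal maps.}
We use two standard consequences of Wolff's lemma \cite[Section 2.2]{Pom}, both uniform in small $\d$ and in $z$ in a compact subset of $\Omega$.
\begin{enumerate}[label=(W\arabic*)]
\item A curve in $\Omega_\d$ with small diameter has an image under $\psi_{\d,z}$ with small diameter.
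\item The set $\psi_{\d,z}^{-1}(B(1,\eps))$ is separated from $z$ by a crosscut whose length tends to $0$ with $\eps$.
\end{enumerate}

\subsection{A priori estimates}

The next two lemmas adapt standard arguments, notably those of \cite{Schramm,BLR}. They are proved in Appendix~\ref{app}, since we need them without reversibility and without an invariance principle.

\begin{Lem}\label{lem:walk}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item \emph{Tubes.} With probability at least $c(\Lambda)$, an initial part of the walk is within distance $r$ of a given polygonal line of length at most $\Lambda r$ issued from its starting point.
\item \emph{Beurling estimate.} Let $K$ be a connected set of vertices meeting $B(z,r)$ and $B(z,R)^c$. A walk started in one of these two regions reaches the other before hitting $K$ with probability at most $C(r/R)^c$.
\item \emph{Harnack inequality.} If $u\ge0$ is harmonic on $\{r/2<|w-z|<4r\}$, then $\max u\le C\min u$ on $\{r\le|w-z|\le2r\}$. If $u$ is harmonic on $B(z,4r)$, this holds on $B(z,2r)$.
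\item \emph{Ratios.} Let $R\ge Cr$ and let $K\subset B(z,r)$, possibly empty. Let $u,u'\ge0$ vanish on $K$ and be harmonic on $B(z,R)\setminus K$, with $u>0$ on $B(z,R)\setminus B(z,2r)$. For some constant $a\ge0$,
\[
 u'=au\,\big(1+O((r/R)^c)\big)\quad\text{on }B(z,2r).
\]
\item \emph{H\"older estimate.} If $u\ge0$ vanishes on an obstacle $O$ and is harmonic on $B(z,R)\setminus O$, then $\osc_{B(z,r)}u\le C(r/R)^c\max_{B(z,R)}u$.
\item \emph{Displacements.} Stop the walk on an obstacle meeting $B(z,\Lambda s)$, or on leaving this disc. The maximal number of non-overlapping subarcs of diameter at least $s$ starting in this disc has an exponential tail, with constants depending on $\Lambda$. The same is true for the loop-erasure.
\end{enumerate}
\end{Lem}

\begin{Lem}\label{lem:branch}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item $\PP(\gamma_x\text{ meets }B(z,r))\le C(r/|x-z|)^c$.
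\item Let obstacles $O_\d$ converge to a closed set $O$ in the Hausdorff distance, and let $x_\d\to x\notin O$. The walks from $x_\d$ stopped on $O_\d$ and their loop-erasures are tight. Every subsequential limit of the loop-erasures is a simple curve meeting $O$ only at its endpoint.
\item Assume (H3) and let $\eps>0$. There are $x_1,\dots,x_k\in\Omega$ such that, if $x_{j,\d}\to x_j$ and $\d$ is small, the following has probability at least $1-\eps$: every branch, stopped when it hits $\SV_\d^c\cup\bigcup_j\gamma_{x_{j,\d}}$, has diameter at most $\eps$.
\end{enumerate}
\end{Lem}

\section{From random walks to spanning trees}\label{sec:tree}

Two sequences of graphs satisfying our hypotheses can be interlaced into a single one. Hence all assertions of Theorem~\ref{thm:main} that one limit determines another follow from the assertions of convergence. We assume (i) until Section~\ref{sec:converse}.

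\subsection{Avoidance probabilities}

Fix an obstacle $O$. For a set of vertices $K$, let $Z(K)$ be the determinant of $I-Q$ restricted to $(O\cup K)^c$. Define
\[
 F_O(A,K)=\one_{\{A\cap K\subset O\}}\,\frac{Z(A\cup K)\,Z(\emptyset)}{Z(A)\,Z(K)} .
\]
By Cramer's rule, $Z(A\cup K)/Z(K)$ is a product of diagonal values of Green functions, obtained by removing the vertices of $A$ one at a time. Thus $F_O$ is symmetric, non-increasing in each variable, and takes values in $[0,1]$.

Let $\eta$ be a self-avoiding path from $x\notin O$ stopped on $O$. Let $\eta^\circ$ be its set of vertices outside $O$, and $Q(\eta)$ the product of its transition probabilities. The classical formula for the loop-erasure $\gamma$ of the stopped walk \cite[Chapter 9]{LL} gives
\begin{equation}\label{eq:lawler}
 \PP_x(\gamma=\eta,\ X\text{ avoids }K)=Q(\eta)\,\one_{\{\eta^\circ\cap K=\emptyset\}}\frac{Z(\eta^\circ\cup K)}{Z(K)},
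\end{equation}
where avoidance refers to times before $\tau(O)$. Comparing with the case $K=\emptyset$ and summing over $\eta$, we get
\begin{equation}\label{eq:one}
 \PP_x(X\text{ avoids }K)=\E\,F_O(\gamma^\circ,K).
\end{equation}
Call a finite set of vertices $A$ \emph{attached} if $A\cup O$ is an obstacle. The following extension of \eqref{eq:one} is essentially due to Cai \cite{Cai}. We give a direct proof of the form that we need.

\begin{Lem}\label{lem:cai}
For $y_1,\dots,y_k\notin O$, not necessarily distinct, there is a random non-empty attached set $A\subset O^c$ such that, for all $K$,
\begin{equation}\label{eq:many}
 \prod_{j=1}^k\PP_{y_j}(X\text{ avoids }K)=\E\,F_O(A,K).
\end{equation}
\end{Lem}

\begin{proof}
Let $\mathcal C_O$ be the convex cone of functions of $K\subset O^c$ generated by
\[
 \one_{\{A\cap K=\emptyset\}}\,Z(A\cup K)/Z(K),\qquad A\subset O^c\text{ attached}.
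\]
It is finitely generated, hence closed. We claim that it contains every finite product of functions
\[
 p^O_{y,b}(K)=\PP_y(X\text{ avoids }K,\ X_{\tau(O)}=b),\qquad y\notin O,\ b\in O.
\]
The empty product corresponds to $A=\emptyset$. We argue by induction on $|O^c|$.

Expand the first factor by \eqref{eq:lawler}, fix a path $\eta$ in this expansion, and put $O'=O\cup\eta^\circ$. Only sets $K$ disjoint from $\eta^\circ$ matter. Cut each of the other walks at its visits to $\eta^\circ$, and separate the steps leaving $\eta^\circ$. This writes the product of the other factors as a series of products of functions $p^{O'}_{y,b}$, with non-negative coefficients independent of $K$. By induction, this series belongs to $\mathcal C_{O'}$. If $A'$ is attached to $O'$, then $\eta^\circ\cup A'$ is attached to $O$, and
\[
 \frac{Z(\eta^\circ\cup K)}{Z(K)}\cdot\frac{Z(\eta^\circ\cup A'\cup K)}{Z(\eta^\circ\cup K)}=\frac{Z(\eta^\circ\cup A'\cup K)}{Z(K)} .
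\]
This proves the claim.

Summing over exit points, the left side of \eqref{eq:many} is a non-negative combination of the $F_O(A,\cdot)$, with $A$ attached and $y_1\in A$. Taking $K=\emptyset$ shows that the coefficients sum to $1$.
\end{proof}

\subsection{Convergence of the loop-erased walk}

We now fix obstacles $O_\d$ converging to a closed set $O$ in the Hausdorff distance, and write $F_\d=F_{O_\d}$.

\begin{Lem}\label{lem:stop}
If $x_\d\to x$, the walk from $x_\d$ stopped on $O_\d$ converges in law to the curve of law $P_x$ stopped on $O$, or to a constant curve if $x\in O$. In particular, for $g$ continuous, $\Pi_{O_\d}g$ converges locally uniformly to a continuous function.
\end{Lem}

\begin{proof}
Stop each curve when it first comes within distance $\eps$ of $O$. For all but countably many $\eps$, this operation is continuous at $P_x$-almost every curve. By Lemma~\ref{lem:walk}(b), for small $\d$, the rest of the walk until $\tau(O_\d)$ has diameter at most $\sqrt\eps$, except with probability $C\eps^c$. Letting $\eps\to0$ proves the first assertion. The second follows because the sequence $x_\d$ is arbitrary.
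\end{proof}

Call a non-empty compact set $K$ \emph{admissible} if $K\cup O$ is connected. Hausdorff limits of attached sets are admissible. Conversely, for $K$ admissible, let $K_\d^\eps$ be the set of vertices of the faces meeting the $\eps$-neighborhood of $K$. Each component of this neighborhood contains a disc of radius $\eps$ centered on $O$. Hence $K_\d^\eps$ is attached as soon as $\eps$ exceeds the Hausdorff distance from $O_\d$ to $O$, and $K$ is a limit of attached sets.

\begin{Lem}\label{lem:F}
If attached sets $A_\d,K_\d$ converge to disjoint compact sets $A,K$, then $F_\d(A_\d,K_\d)$ converges to a number $F(A,K)$ which does not depend on the approximations.
\end{Lem}

\begin{proof}
Let $G$ be the inverse of $I-Q$ restricted to $O_\d^c$, and let $A'=A_\d\setminus O_\d$, $K'=K_\d\setminus O_\d$. Jacobi's identity gives $\det G_{A'A'}=Z(A')/Z(\emptyset)$, and similarly for $K'$ and $A'\cup K'$. By the Schur complement formula,
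\[
 F_\d(A_\d,K_\d)=\det(I-T),\qquad T=G_{A'K'}G_{K'K'}^{-1}\,G_{K'A'}G_{A'A'}^{-1}.
\]
The two factors of $T$ are hitting distributions. Thus $T(a,b)=u_b(a)$, where
\[
 u_b=\Pi_{K_\d\cup O_\d}\Pi_{A_\d\cup O_\d}\one_b,\qquad b\in A'.
\]
The functions $u_b$ are non-negative, vanish on $O_\d$, are harmonic off $K_\d\cup O_\d$, and have sum at most $1$.

Let $R=\dist(A,K)/10$, and let $\nu(b)$ be the maximum of $u_b$ on the $2R$-neighborhood of $A$. For $z\in A$, the function $u_b$ is subharmonic on $B(z,8R)$, so $u_b\le\Pi_{B(z,8R)^c}u_b$. These harmonic majorants also have sum at most $1$. Applying Harnack's inequality to them, for finitely many $z$, gives $\sum_b\nu(b)\le C$, with $C$ depending on $A$ and $K$.

Let $\eps\ll R$. Choose continuous functions $\varphi_1,\dots,\varphi_m\ge0$ whose supports have diameter at most $\eps$, avoid $O$, and lie within $2\eps$ of $A$. We require $\sum_i\varphi_i\le1$, with equality at the points within $\eps$ of $A$ and at distance at least $\eps$ from $O$. Let $z_i$ be vertices converging to points of the supports, and put
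\[
 T_\eps(a,b)=\sum_i\varphi_i(a)\,u_b(z_i).
\]
By Lemma~\ref{lem:walk}(e), $|T(a,b)-T_\eps(a,b)|\le C\eps^c\nu(b)$ for small $\d$; when $a$ is within $\eps$ of $O$, both terms satisfy this bound. Expand the two determinants in principal minors and change one column at a time. Hadamard's inequality gives
\[
 |\det(I-T)-\det(I-T_\eps)|\le C\eps^c\sum_{n\ge1}\frac{n^{1+n/2}}{n!}\Big(\sum_b\nu(b)\Big)^n\le C\eps^c .
\]
Finally, $\det(I-T_\eps)$ equals the $m\times m$ determinant
\[
 \det\Big(\one_{\{i=j\}}-\Pi_{K_\d\cup O_\d}\Pi_{A_\d\cup O_\d}\varphi_j(z_i)\Big)_{i,j\le m}.
\]
By Lemma~\ref{lem:stop}, it converges to a limit independent of the approximations. Letting $\eps\to0$ concludes the proof.
\end{proof}

The function $F$ is symmetric. By a diagonal argument it is continuous on pairs of disjoint admissible sets. We set $F(A,K)=0$ if $A\cap K\ne\emptyset$. For $y\notin O$, let $q_y(K)$ be the $P_y$-probability that the curve stopped on $O$, endpoint included, avoids $K$.

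\begin{Lem}\label{lem:limit}
Let $y_{j,\d}\to y_j\notin O$. Let $A_\d\subset O_\d^c$ be random attached sets satisfying \eqref{eq:many} for these vertices, and let $A$ be a subsequential limit in law of $A_\d$. For every admissible $K$,
\[
 \E\,F(A,K)=\prod_{j}q_{y_j}(K).
\]
\end{Lem}

\begin{proof}
Let $p$ be the right side and $p_\d(\eps)=\E F_\d(A_\d,K_\d^\eps)$. By \eqref{eq:many} and Lemma~\ref{lem:stop}, for all but countably many $\eps$, $p_\d(\eps)$ converges to the probability $p(\eps)$ that independent limiting curves from the $y_j$ stay at distance more than $\eps$ from $K$. Moreover $p(\eps)\uparrow p$ as $\eps\downarrow0$. Choose $\eps_\d\to0$ so slowly that $K_\d=K_\d^{\eps_\d}$ is attached and $p_\d(\eps_\d)\to p$.

We may assume that $A_\d\to A$ almost surely along the subsequence. On $\{A\cap K=\emptyset\}$, Lemma~\ref{lem:F} gives $F_\d(A_\d,K_\d)\to F(A,K)$. On the complement, $F_\d(A_\d,K_\d^\eps)=0$ for small $\d$. By monotonicity,
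\[
 \limsup_{\d\to0}\E\big[F_\d(A_\d,K_\d);\,A\cap K\neq\emptyset\big]\le\lim_{\d\to0}\big(p_\d(\eps_\d)-p_\d(\eps)\big)=p-p(\eps),
\]
which tends to $0$ with $\eps$.
\end{proof}

\begin{Prop}\label{prop:lerw}
If $x_\d\to x\notin O$, the loop-erasure of the walk from $x_\d$ stopped on $O_\d$ converges in law. The limit depends only on $x$, $O$ and $(P_y)_{y\in\Omega}$.
\end{Prop}

\begin{proof}
Fix $y_1,\dots,y_k\notin O$ and one subsequential limit $A$ of the corresponding sets of Lemma~\ref{lem:cai}. Let $\gamma$, independent of $A$, be a limit of the loop-erasures along any subsequence. Lemma~\ref{lem:limit} applies to $A$ and, by \eqref{eq:one}, to $\gamma$. Fubini's theorem gives
\[
 \E\prod_{j}q_{y_j}(\gamma)=\E\,F(A,\gamma)=\E\,q_x(A).
\]
The right side does not depend on the subsequence defining $\gamma$. Repetitions among the $y_j$ are allowed and $0\le q_y\le1$. So for a countable dense set $Y\subset O^c$, the law of $(q_y(\gamma))_{y\in Y}$ is the same for all subsequential limits.

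Let $\beta$ be a simple curve from $x$ meeting $O$ only at its endpoint, and let $z\notin O$. If $z\in\beta$, then $q_y(\beta)\to0$ as $y\to z$, by Lemma~\ref{lem:walk}(b) applied to $\beta_\d^\eps$. If $z\notin\beta$, some polygonal line joins $z$ to a point far outside $\Omega$ while avoiding $\beta$, because an arc does not separate the plane. By Lemma~\ref{lem:walk}(a), $q_y(\beta)$ is then bounded below near $z$.

Thus $(q_y(\beta))_{y\in Y}$ determines the trace of $\beta$, and hence $\beta$. An injective Borel map between standard Borel spaces has a Borel inverse on its image. By Lemma~\ref{lem:branch}(b), all subsequential limits therefore have the same law, and the sequence converges. The last assertion follows by interlacing.
\end{proof}

\subsection{Convergence of the tree}

\begin{proof}[Proof that (i) implies (ii)]
Run Wilson's algorithm from $x_{1,\d},\dots,x_{k,\d}$, and call \emph{pieces} the successive loop-erased walks. Suppose that the first $j-1$ pieces converge; by Skorokhod's theorem, we may assume that they do so almost surely. The corresponding obstacles then converge to a set $O$. If $x_j\notin O$, the conditional law of the $j$-th piece converges by Proposition~\ref{prop:lerw}. If $x_j\in O$, this piece shrinks to a point by Lemma~\ref{lem:stop}. By induction the pieces converge jointly.

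Each limiting piece is simple, and meets $\partial\Omega$ and the earlier pieces only at its endpoint. So the limiting pieces form a tree when $\partial\Omega$ is identified to a point. A path in the discrete subtree consists of a bounded number of subarcs of pieces. When its endpoints converge, these subarcs have subsequential limits which do not overlap, and hence form the path between the limiting endpoints. In particular, the branches converge jointly.
\end{proof}

\begin{proof}[Proof of convergence in the Schramm topology]
The last argument also shows that the set of triples of the subtree spanned by the $x_{j,\d}$ converges. Assume (H3) and take the points of Lemma~\ref{lem:branch}(c). Add finitely many points, such that every point of $\partial\Omega$ is within $\eps$ of one of them. By Lemma~\ref{lem:walk}(b), we can take them so close to $\partial\Omega$ that all their branches have diameter at most $\eps$ with probability at least $1-\eps$.

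Now replace each vertex by the point where its branch joins the subtree, or by a nearby added point if the branch reaches the boundary first. With probability at least $1-2\eps$, this moves every triple by at most $C\eps$. Since $\eps$ is arbitrary, $\cT_\d$ converges, jointly with any finite family of branches.
\end{proof}

\subsection{The converse}\label{sec:converse}

\begin{proof}[Proof that (ii) implies (i)]
\emph{First step: exit distributions of discs.} Let $D=B(z,r)$ have closure in $\Omega$, let $x_\d\to x\in D$, and let $g$ be continuous. We show that $\Pi_{D^c}g(x_\d)$ converges.

For small $\eps$, choose $x_1,\dots,x_k\in\Omega\setminus\overline D$ such that each point of $\partial D$ is within $\eps$ of one of them. Let $\chi$ be the distance from $\overline D$ to the union of their discrete branches. This is a bounded continuous function of the branches. By Lemma~\ref{lem:walk}(a) applied to radial lines, $\liminf\E\chi>0$. For a curve $\beta$ from $x$ to $\partial\Omega$, let $\tilde g(\beta)$ be the average over $t\in(r-\eps,r)$ of the value of $g$ at the first point of $\beta$ on $\partial B(z,t)$. This functional is continuous, since at a given curve the first hitting point is continuous for all but countably many $t$.

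Condition on the $k$ branches, with $\chi>0$, and run the walk from $x_\d$. It is not stopped before leaving $D$. By Lemma~\ref{lem:walk}(b), after it first reaches $\partial B(z,r-\eps)$, it moves by at most $\sqrt\eps$ before being stopped, except with probability $C\eps^c$. On this event, its exit point from $D$ and all the points used in $\tilde g(\gamma_{x_\d})$ are within $2\sqrt\eps$ of each other. Therefore
\[
 \lim_{\eps\to0}\limsup_{\d\to0}\Big|\Pi_{D^c}g(x_\d)-\frac{\E[\chi\,\tilde g(\gamma_{x_\d})]}{\E\chi}\Big|=0 .
\]
The ratio converges by (ii), so $\Pi_{D^c}g(x_\d)$ converges. As $x_\d$ is arbitrary, the convergence is locally uniform in $D$ and the limit is continuous.

\emph{Second step: the walk.} Choose finitely many continuous $\varphi_i\ge0$, supported in discs $B(z_i,\eps/8)$ with $\overline B(z_i,\eps/4)\subset\Omega$. We require $\sum\varphi_i\le1$, with equality at distance at least $\eps$ from $\Omega^c$. Observe the walk as follows: from position $y$, with probability $\varphi_i(y)$ wait until it leaves $B(z_i,\eps/4)$, and with probability $1-\sum\varphi_i(y)$ stop observing.

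By the first step, the finite-dimensional laws of this Markov chain converge. Its number of steps is tight by Lemma~\ref{lem:walk}(f). By Lemma~\ref{lem:walk}(b), the polygonal line through its positions is within $C\sqrt\eps$ of the stopped walk, except with probability $C\eps^c$. Letting $\eps\to0$ proves (i).
\end{proof}

\section{From spanning trees to dimers}\label{sec:height}

In this section we assume (H3) and (i).

\subsection{The beginning of a branch}

The next lemma says that the beginning of a loop-erased walk hardly depends on the domain. Statements of this kind are known on lattices, see for example \cite{Masson}.

\begin{Lem}\label{lem:mixing}
Let $v$ be a vertex and $R\ge Cs$. Let $O$ be a set of vertices with finite complement, disjoint from $B=B(v,R)$. Let $p^O(\eta)$ be the probability that the loop-erased walk from $v$ to $O$, up to its first vertex outside $B(v,s)$, equals $\eta$. Then
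\[
 p^O(\eta)=p^{B^c}(\eta)\,\big(1+O((s/R)^c)\big).
\]
\end{Lem}

\begin{proof}
Write $\kappa=C(s/R)^c$. Let $\Gamma$ be the vertex set of $\eta$ and $y_*$ its last vertex. Let $G^O$ be the inverse of $I-Q$ restricted to $O^c$, and let $e^O(y)$ be the probability, from $y\in\Gamma$, of hitting $O$ before returning to $\Gamma$. Decomposing the walk at its last visits to the vertices of $\eta$ gives, as in \eqref{eq:lawler},
\begin{equation}\label{eq:initial}
 p^O(\eta)=Q(\eta)\,\det(G^O_{\Gamma\Gamma})\,e^O(y_*).
\end{equation}
Let $H(y,a)$, $y\in\Gamma$, be the exit distribution from $B$, and put $\nu=H(v,\cdot)$. For an exit vertex $a$, let $J(a,y)$ be the probability of hitting $\Gamma$ before $O$, at the point $y$. Put $t=\one-J\one$. We show that the last two factors of \eqref{eq:initial} depend on $O$ essentially through $\nu t>0$, in opposite ways.

\emph{The determinant.} The Markov property gives $G^O_{\Gamma\Gamma}=G^{B^c}_{\Gamma\Gamma}+HJG^O_{\Gamma\Gamma}$. Hence
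\[
 \det G^O_{\Gamma\Gamma}=\det G^{B^c}_{\Gamma\Gamma}\,/\det(I-JH).
\]
By Lemma~\ref{lem:walk}(d) with $u=1$, we have $|H(y,a)-\nu(a)|\le\kappa\nu(a)$. So $JH=(\one-t)\nu+N$, where $N\one=0$ and $|N^n(a,b)|\le\kappa^n\nu(b)$ for all $n\ge1$. Since $(I-N)^{-1}\one=\one$, the formula for a rank one perturbation gives
\[
 \det(I-JH)=\det(I-N)\;\nu(I-N)^{-1}t=\nu t\,(1+O(\kappa)).
\]

\emph{The escape probability.} Let $u_a(w)$ be the probability, from $w$, of leaving $B$ at $a$ before hitting $\Gamma$. Apply Lemma~\ref{lem:walk}(d) to $u_a$ and $\sum_au_a$, and take one step from $y\in\Gamma$. We find that the probability $E(y,a)$ of leaving $B$ at $a$ before returning to $\Gamma$ is $e^{B^c}(y)\nu'(a)(1+O(\kappa))$, with $\nu'$ independent of $y$. The last exit decompositions
\[
 \nu(a)=\sum_{y\in\Gamma}G^{B^c}(v,y)E(y,a),\qquad 1=\sum_{y\in\Gamma}G^{B^c}(v,y)e^{B^c}(y)
\]
show that $\nu'=\nu(1+O(\kappa))$. Therefore
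\[
 e^O(y_*)=\sum_aE(y_*,a)t(a)=e^{B^c}(y_*)\,\nu t\,(1+O(\kappa)).
\]
The factor $\nu t$ cancels in \eqref{eq:initial}.
\end{proof}

\subsection{Decomposition of the height into scales}

Fix a corner $(v,f)$ with $d=\dist(v,\partial\Omega_\d)$ much larger than $\d$. For $s\le d/2$, follow the image of $\gamma_v$ under $\psi_{\d,v}$ from the first hitting time of $\partial B(v,s)$ to its end, and then follow $\partial\D$ counterclockwise to $1$. Let $2\pi\Theta_s$ be the increment of the argument along this path. Let $\theta_k(v)$ be the average of $\Theta_s$ over $s\in[2^{-k-2}d,2^{-k-1}d]$. Let $k_\d$ be the largest $k$ with $2^{-k}d\ge C_1\d$, for a large constant $C_1$, and set
\[
 w_0=\theta_0,\qquad w_k=\theta_k-\theta_{k-1}\quad(0<k<k_\d),\qquad w_{k_\d}=h_\d(v,f)-\theta_{k_\d-1}.
\]
Thus $h_\d(v,f)=\sum_kw_k$.

By \eqref{eq:KPW}, $h_\d(v,f)-\Theta_{0+}$ is a deterministic constant plus a bounded function of the first edge of $\gamma_v$. So for $k\ge1$, $w_k$ depends only on $\gamma_v$ up to its exit from $B(v,2^{-k}d)$. By Koebe's distortion theorem, $\arg(\psi_{\d,v}(z)/(z-v))$ has bounded oscillation on $\overline B(v,d/2)$. Together with (H3), this shows that $\bar w_{k_\d}$ is bounded.

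\begin{Lem}\label{lem:moments}
For every $p$, $\E|\bar w_k|^p\le C_p$, uniformly in $\d$, $k$ and the corner.
\end{Lem}

\begin{proof}
We start with a topological fact. Let $D\supset\overline B(v,s)$ be simply connected, let $I$ be a shortest segment from $v$ to $\partial D$, and let $\beta$ be a simple curve in $D$ from $v$ to $\partial D$. Let $m$ be the algebraic number of crossings of $I$ by $\beta$ after it first hits $\partial B(v,s)$. We claim that
\begin{equation}\label{eq:topo}
 |m|\le C(1+N),
\end{equation}
where $N$ is the maximal number of non-overlapping subarcs of $\beta$ of diameter at least $s$ starting in $\overline B(v,|I|)$.

To see this, form a slit from $v$ to $\partial D$ out of the initial part of $\beta$, an arc of $\partial B(v,s)$, and $I\setminus B(v,s)$. In the universal cover of $D\setminus\{v\}$, the rest of $\beta$ meets at least $|m|-1$ consecutive lifts of this slit. Since $\beta$ is simple, it meets them at distance between $s$ and $|I|$ from $v$. Between the lifts of index $j$ and $j+2$ it makes a full turn around $v$, so it has diameter at least $s$. This proves \eqref{eq:topo}.

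For $k=0$, take $D=\Omega_\d$ and $s\in[d/4,d/2]$. A determination of $\arg\psi_{\d,v}$ on $D\setminus I$ has bounded oscillation on $\overline B(v,d/2)\setminus I$ and on $\partial D$. Hence $\Theta_s$ equals $m+O(1)$ plus a deterministic constant, and Lemma~\ref{lem:walk}(f) concludes.

For $0<k<k_\d$, $w_k$ is an average of differences $\Theta_s-\Theta_{2s}$, each equal to $m+O(1)$ with $D=B(v,2s)$. If $2^k$ is below a large constant, Lemma~\ref{lem:walk}(f) applies directly. Otherwise, Lemma~\ref{lem:mixing} allows us to stop the walk on leaving $B(v,Cs)$, at the cost of a bounded factor, and Lemma~\ref{lem:walk}(f) applies again.
\end{proof}

\begin{Lem}\label{lem:decouple}
Consider $n\ge2$ such corners, with vertices $v_j$ at distance $d_j$ from $\partial\Omega_\d$. Let $\rho_j=\d+\min_{i\ne j}|v_i-v_j|$. Then
\[
 \Big|\E\prod_{j}\bar w_{k_j}(v_j)\Big|\le C_n\prod_j\min\big(1,2^{-k_j}d_j/\rho_j\big)^{c/n}.
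\]
\end{Lem}

\begin{proof}
Fix $j$ and write $s=2^{-k_j}d_j$, $\rho=\rho_j$. It suffices to prove the bound $C_n\min(1,s/\rho)^c$ and take the geometric mean over $j$. By Lemma~\ref{lem:moments}, we may assume that $s/\rho$ is small. Put $R'=s^{2/3}\rho^{1/3}$ and $R=s^{1/3}\rho^{2/3}$.

By Lemma~\ref{lem:branch}(a), the other branches avoid $B(v_j,R)$, except with probability $C_n(s/\rho)^c$. Condition on such branches. If $d_j\ge R'$, then $k_j\ge1$. Lemma~\ref{lem:mixing}, applied in $B(v_j,R')$, shows that the conditional law of $w_{k_j}(v_j)$ is within $C(s/\rho)^c$ of its law in total variation. If $d_j<R'$, the walk from $v_j$ leaves $\Omega_\d$ before leaving $B(v_j,R)$, except with probability $C(s/\rho)^c$, which gives the same conclusion.

So the joint law of $\bar w_{k_j}(v_j)$ and of the product of the other factors is within $C_n(s/\rho)^c$ of the product of the marginals. Under the latter, the expectation is zero. The Cauchy--Schwarz inequality and Lemma~\ref{lem:moments} conclude the proof.
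\end{proof}

Summing over the scales, we obtain
\begin{equation}\label{eq:bound}
 \Big|\E\prod_j\bar h_\d(v_j,f_j)\Big|\le C_n\prod_j\ell_n(d_j/\rho_j),\qquad
 \ell_n(t)=\begin{cases}t^{c/n}&\text{if }t\le1,\\ 1+\log t&\text{if }t\ge1.\end{cases}
\end{equation}

\subsection{Convergence of the height function}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
\emph{First step: truncated heights.} Let $v_\d\to z\in\Omega$, and suppose that $\gamma_{v_\d}\to\gamma$ almost surely. The curve $\gamma$ is simple and lies in $\Omega$ except for its endpoint. By (W1), $\psi_{\d,v_\d}(\gamma_{v_\d})$ converges uniformly to a curve determined by $\gamma$. By (W2) and Lemma~\ref{lem:walk}(b), this curve almost surely does not end at $1$. Thus $\Theta_s$ converges for all but countably many $s$, boundedly for $s$ away from $0$, and so $\theta_k(v_\d)$ converges.

Consequently, any finite family of variables $\theta_k(v_\d)$ converges in law, jointly with $\cT_\d$. Their centered moments are bounded by Lemma~\ref{lem:moments}. Hence their means are bounded, and all their joint moments converge.

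\emph{Second step: correlation functions.} Expand $\E\prod\bar h_\d(z_j)$ over the scales. Each term converges by the first step, and Lemma~\ref{lem:decouple} gives a summable bound. So $\cM_n$ exists. The argument allows any corners converging to the $z_j$, so $\cM_n$ is continuous off the diagonals. By \eqref{eq:bound}, it is locally integrable and vanishes at the boundary. By dominated convergence, $\E(\bar h_\d,\varphi)^n\to\int\cM_n\,\varphi^{\otimes n}$ for every test function $\varphi$.

\emph{Third step: convergence in law.} Extend $\bar\theta_k$ to a function constant on each corner. By Lemma~\ref{lem:decouple}, for small $\d$,
\[
 \E(\bar h_\d-\bar\theta_k,\varphi)^2\le C\iint|\varphi(z)\varphi(z')|\,\ell_2\big(C2^{-k}/|z-z'|\big)^2dz\,dz',
\]
which tends to $0$ as $k\to\infty$. For fixed $k$, approximate the integral $(\bar\theta_k,\varphi)$ by an empirical average over $N$ independent uniform points of the support of $\varphi$. The $L^2$ error is at most $C(k+1)/\sqrt N$, uniformly in small $\d$, and this average converges in law jointly with $\cT_\d$ by the first step. Hence $(\cT_\d,(\bar h_\d,\varphi))$ converges in law, and likewise for finitely many test functions.

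Finally, for $0<s<1$ the kernel of the $H^{-s}$ norm is $O(|z-z'|^{2s-2})$. So \eqref{eq:bound} bounds $\E\|\varphi\bar h_\d\|_{H^{-s}}^2$ for every such $s$. Tightness in each $H^{-s}_{\mathrm{loc}}$ follows by compact embedding.
\end{proof}

Since $\theta_k(v)$ does not depend on $f$, the limit is the same if one reads the height at any chosen corner of each vertex.

\section{Application to near-critical dimers}\label{sec:drift}

\subsection{Isoradial graphs}

\begin{proof}[Proof of Proposition~\ref{prop:iso}]
Hypotheses (H1) and (H3) follow from the bound on the angles. The critical walk, with conductances $\tan\bar\theta_{xy}$, has centered increments with covariance $\varsigma(x)^2I$, where $\varsigma(x)\asymp\d$ \cite{CS}. It satisfies (H2) \cite[Appendix A.2]{Rey}.

The ratio of the two transition probabilities is $1+O(\d)$, so the relative entropy per step is $O(\d^2)$. The critical walk leaves a rectangle of (H2) after $O(\d^{-2})$ steps on average. Hence the law of the stopped critical walk has bounded relative entropy with respect to that of the stopped drifted walk. An event of probability at least $c$ for the former thus has probability at least $c'$ for the latter. This gives (H2).

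Locally uniformly in $\Omega$, the increments of the drifted walk have mean $\varsigma(x)^2(\alpha(x)+o(1))$ and covariance $\varsigma(x)^2(I+o(1))$. As in \cite{Rey}, add holding probabilities so as to make $\varsigma$ constant; this does not change the curve. The diffusion approximation theorem \cite[Theorem 11.2.3]{SV} then gives convergence to \eqref{eq:sde} until the walk comes within distance $\eps$ of $\partial\Omega$. We let $\eps\to0$ using Lemma~\ref{lem:walk}(b).
\end{proof}

\subsection{The inverse Kasteleyn matrix}

By Theorem~\ref{thm:main}, it is enough to prove Theorem~\ref{thm:drift} for one sequence of graphs. We take $\d\Z^2$ with $c_{(x,y)}=1+\langle\alpha(x),y-x\rangle$. For $\Omega_\d$ we take the component, containing a fixed point, of the interior of the union of the closed squares included in $\Omega$. By (W1), we can choose $r_\d$ converging to $\mathsf r$. Let
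\[
 \Delta_\d u(x)=\sum_{y\sim x}c_{(x,y)}\big(u(x)-u(y)\big),
\]
and let $\Delta_\d^0$ be this operator for $\alpha=0$.

Orient each edge $e=(x,y)$ arbitrarily, and let $e^L,e^R$ be the faces on its left and right. A function on the black vertices is a pair $(f,g)$, with $f$ defined on vertices and zero outside $\SV_\d$, and $g$ defined on faces and zero at $r_\d$. Put
\begin{equation}\label{eq:K}
 \SK(f,g)(e)=c_{(x,y)}f(x)-c_{(y,x)}f(y)+g(e^L)-g(e^R).
\end{equation}
The product of the four signs around each corner is $-1$, so $\SK$ is a Kasteleyn matrix.

For a vertex $b$, let $u_b$ solve $\Delta_\d u_b=\one_b$ in $\SV_\d$ with zero boundary values, and put $n_b=0$. For a face $b$, identified with its center, use the cut $\psi_{\d,b}^{-1}([0,1])$, slightly perturbed to avoid the vertices. Put $u_b(x)=-\E_x\,n_b(X)$, where $X$ is stopped on $\partial\Omega_\d$. In both cases
\begin{equation}\label{eq:Kinv}
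 \SK^{-1}(b,e)=u_b(x)-u_b(y)+n_b(e).
\end{equation}
Indeed, let $\SK(f,g)$ be the unit flow along $e$. Taking its divergence eliminates $g$ and gives $f(b)=u_b(x)-u_b(y)$. The first two terms of \eqref{eq:K} are then the expected net traversals of an edge by the walk from $x$, minus those by the walk from $y$. Summing \eqref{eq:K} across the cut from a face $b$ gives \eqref{eq:Kinv} for $g(b)$.

For a face $b$, we continue $u_b$ across the cut as a multivalued harmonic function. Then \eqref{eq:Kinv} is minus its increment along $e$.

\begin{Lem}\label{lem:Kinv}
The function $\cG$ exists and is unique. Let $e=(x,x+\d\zeta)$. On compact subsets of $\Omega^2$,
\begin{equation}\label{eq:Kbound}
 |\SK^{-1}(b,e)|\le\frac{C\d}{\d+|b-x|}.
\end{equation}
Locally uniformly off the diagonal, $\d^{-1}\SK^{-1}(b,e)$ converges to $\Re(S(b,x)\zeta)$ for vertices $b$, and to $\Im(S(b,x)\zeta)$ for faces $b$.
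\end{Lem}

\begin{proof}
\emph{First step: uniqueness.} The difference $u$ of two solutions is a bounded $C^1$ solution of $Lu=0$ on $\Omega\setminus\{z\}$. Since $\Delta u$ is continuous, mollification and It\^o's formula show that $u(X_t)$ is a local martingale under $P_x^\alpha$. By Girsanov's theorem and the corresponding facts for Brownian motion, $X$ almost surely avoids $z$, and $\psi_z(X_t)$ tends to a point of $\partial\D\setminus\{1\}$. So $u=0$.

\emph{Second step: boundedness.} Let $b=b_\d\to z$, and let $B=B(z,r)$ be a small disc. We use the expansion of the potential kernel of simple random walk \cite[Theorem 4.4.4]{LL}. For a vertex $b$, it provides a solution $u^0$ of $\Delta_\d^0u^0=\one_b$. For a face $b$, we take for $u^0$ the discrete harmonic conjugate of the corresponding function on the dual lattice; it has the same monodromy as $u_b$. For $x\ne b$, $u^0(x)$ is within $O(1)$ of the real, respectively imaginary, part of $-\frac1{2\pi}\log(x-b)$. Its increments are $O(\d/(\d+|x-b|))$. Thus $u_b-u^0$ is single-valued, and
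\[
 |\Delta_\d(u_b-u^0)(x)|\le\frac{C\d^2}{\d+|x-b|}\quad\text{in }B.
\]
For small $r$, the function $\chi(x)=(\d^2+|x-b|^2)^{1/2}$ satisfies $-\Delta_\d\chi\ge c\d^2/(\d+|x-b|)$ in $B$. Let $m$ be the maximum of $|u_b|$ on the exit vertices of $B$. The maximum principle gives $|u_b-u^0|\le m+C$ in $B$.

Now start the walk outside $B(z,r/2)$, and stop it on entering this disc or leaving $\Omega_\d$. By (W1), each full turn of its image under $\psi_{\d,b}$ around $0$ requires a displacement of at least $c$. So $\E|n_b|\le C$ for this stopped walk, by Lemma~\ref{lem:walk}(f). From the exit vertices of $B$, it enters $B(z,r/2)$ with probability at most $1-c$. Hence $m\le C+(1-c)(m+C)$, and $m$ is bounded.

Therefore $u_b$ is bounded outside $B(z,r/2)$ and $u_b-u^0$ is bounded in $B$, locally uniformly in $z$. If $\psi_z(x)$ is close to a point of $\partial\D\setminus\{1\}$, the walk from $x$ is unlikely to meet $B$ or the cut, by Lemma~\ref{lem:walk}(b) and (W1). So $\limsup_\d|u_b(x)|$ is then small.

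\emph{Third step: gradients.} Let $\nabla_\d$ denote difference quotients. We use two classical interior estimates on $\d\Z^2$, which follow from the expansion of the potential kernel. The first is
\[
 |\nabla_\d u(x)|\le C\rho^{-1}\osc_{B(x,\rho)}u+C\rho\max_{B(x,\rho)}|\d^{-2}\Delta_\d^0u|.
\]
The second is that $\nabla_\d u$ is asymptotically equicontinuous on compact sets when $u$ and $\d^{-2}\Delta^0_\d u$ are locally bounded.

If $\Delta_\d u=0$, then $|\d^{-2}\Delta_\d^0u|\le C|\nabla_\d u|$. Apply the first estimate at a point $y$ maximizing $\dist(y,\partial B(x,\rho))|\nabla_\d u(y)|$. For small $\rho$, its last term is absorbed, and we get $|\nabla_\d u(x)|\le C\rho^{-1}\osc_{B(x,\rho)}u$. With $\rho$ comparable to $|x-b|$, the second step gives \eqref{eq:Kbound}; for $|x-b|\le C\d$, it gives \eqref{eq:Kbound} directly.

By the second estimate, $u_b$ and $\nabla_\d u_b$ have locally uniform subsequential limits off $z$. Each limit has the three properties defining $\Re\cG(\cdot,z)$, respectively $\Im\cG(\cdot,z)$. This proves existence and, by uniqueness, convergence. As $b_\d\to z$ is arbitrary, the convergence is locally uniform in both variables.
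\end{proof}

\subsection{Identification of the limit}

\begin{proof}[Proof of Theorem~\ref{thm:drift}]
\emph{First step: the equation.} Write $S(\cdot,x)\zeta=f+ig$. Passing to the limit in $\SK\SK^{-1}=I$ gives, weakly away from $x$,
\[
 -\partial_\xi f+2\langle\alpha,\xi\rangle f+\partial_{i\xi}g=0,\qquad\xi\in\{1,i\}.
\]
This is \eqref{eq:vekua}.

\emph{Second step: correlations.} We sum dimer correlations along paths, as in \cite{Ken00}. Let $\xi\in\{1,i\}$, $y=x+\d\xi$, $e=(x,y)$ and $e'=(y,y+i\d\xi)$. Let $D_\xi(x)$ be the increment of $\bar h_\d$ from the corner at $x$ between the directions $\xi$ and $i\xi$ to its translate at $y$. Then $D_\xi(x)$ is the centered version of
\[
 \one_{\{e\text{ is matched to }e^L\}}-\one_{\{e'\text{ is matched to }y\}} .
\]
By the local statistics formula \cite{Ken97}, the dimers form a determinantal process with kernel $P(wb,w'b')=\SK(w,b)\SK^{-1}(b,w')$. The joint moment of the centered indicators of distinct edges $w_jb_j$ is therefore
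\[
 \sum_{\pi}\sgn(\pi)\prod_j\SK(w_j,b_j)\,\SK^{-1}(b_j,w_{\pi(j)}),
\]
where $\pi$ has no fixed point.

Encode a white vertex by its direction, and a black vertex by $\Re$ or $\Im$ as in Lemma~\ref{lem:Kinv}. Since $\SK(e,e^L)=1$ and $\SK(e',y)=1+O(\d)$, the two terms of $D_\xi$ combine into the $\R$-linear map
\[
 F\longmapsto\xi\,\Im F-i\xi\,\Re F=-i\xi F .
\]
Summing over the two terms at each point produces one trace per cycle. Hence $\d^{-n}\E\prod_jD_{\xi_j}(z_j)$ converges to the right side of \eqref{eq:fermion}, locally uniformly off the diagonals. Summing along disjoint lattice segments proves \eqref{eq:fermion} for $\xi_j\in\{1,i\}$, and the general case follows by linearity.

To recover $\cM_n$, integrate \eqref{eq:fermion} along disjoint paths issued from the $z_j$, and let their other ends tend to $\partial\Omega$ one after the other. All boundary terms except $\pm\cM_n(z_1,\dots,z_n)$ vanish.

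\emph{Third step: the moments determine the law.} Let $\Phi:\Omega\to\C$ be smooth with compact support. By summation by parts and Section~\ref{sec:height},
\[
 Y_\d=\d\sum_x\sum_{\xi\in\{1,i\}}\langle\Phi(x),\xi\rangle D_\xi(x)
\]
converges to $Y=-(h,\operatorname{div}\Phi)$, in law and with all moments. The variable $Y_\d$ is a centered linear statistic of the dimers, with coefficients $t=O(\d)$. Its cumulants of order $n\ge2$ are the derivatives at $\lambda=0$ of $\log\det(I+(e^{\lambda t}-1)P)$. They are thus combinations of the traces
\[
 \tr(t^{a_1}P\cdots t^{a_m}P),\qquad a_1+\dots+a_m=n,\quad a_j\ge1 .
\]

On a bounded set, the threefold convolution of the kernel $|z-z'|^{-1}$ is bounded. So the cyclic integral of $\prod_{j\le m}|z_j-z_{j+1}|^{-1}$ is at most $C^m$ for $m\ge3$. By \eqref{eq:Kbound}, the trace above is $O(\d^{n-m})$ for $m\ge3$, and $O(\d^{n-2}\log(1/\d))$ for $m\le2$. For $n\ge3$ only the term $m=n$ survives. By dominated convergence, the $n$-th cumulant of $Y$ is
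\[
 (-1)^{n-1}(n-1)!\int\tr\prod_{j=1}^n\big(-i\Phi(z_j)S(z_j,z_{j+1})\big)\,dz_1\cdots dz_n,\qquad z_{n+1}=z_1.
\]
It is bounded by $C^nn!$, so the law of $Y$ is determined by its moments. This covers $(h,\varphi)$ for every test function $\varphi$ with zero integral.

Finally, let $\varphi_N$ be the average of $N$ rescaled bump functions of integral $1$ on the discs $B(z_j,\frac12\dist(z_j,\partial\Omega))$. Take the $z_j$ sufficiently close to $N$ distinct boundary points. Then \eqref{eq:bound} gives $\int\cM_2\,\varphi_N^{\otimes2}\le C/N$. So for any field with correlation functions $\cM_n$, the pairing with $\varphi$ is the $L^2$ limit of the pairings with $\varphi-(\int\varphi)\varphi_N$. Its law is therefore determined for every $\varphi$, and so is the law of the field.
\end{proof}

\appendix
\section{Consequences of the uniform crossing estimate}\label{app}

\subsection{Proof of Lemma~\ref{lem:walk}}

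(a) By (H2), from any vertex and with probability at least $1/C_0$, the walk moves by $2r'$ in a prescribed axis direction, with error at most $r'/4$ and within a rectangle of size $3r'\times r'$. Concatenate $O(1+\Lambda)$ such moves, with $r'$ a small multiple of $r$.

In particular, from a vertex of the ring $\{r\le|w-z|\le2r\}$, the walk traces a \emph{circuit} around $B(z,r)$ before leaving $\{3r/4<|w-z|<5r/2\}$ with probability at least $c$. By planarity, such a circuit shares a vertex with every path of the graph crossing this annulus.

(b) The walk must cross at least $c\log(R/r)-C$ disjoint annuli of this form. In each of them it has conditional probability at least $c$ of tracing a circuit, and hence of hitting $K$.

(c) Let $u\ge0$ be harmonic on $B(y,8s)$, where $y$ is a vertex. By the maximum principle, there is a path from $y$ to the outside of this disc on which $u\ge u(y)$. A walk from $y'\in B(y,s)$ traces a circuit around $y$ inside $B(y,4s)$ with probability at least $c$. Optional stopping gives $u(y')\ge cu(y)$. Both assertions follow by chaining.

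(d) Let $m_k$ and $M_k$ be the extreme values of $u'/u$ on the ring $\{2^kr\le|w-z|\le2^{k+1}r\}$. By the maximum principle, $u'-m_ku$ and $M_ku-u'$ are non-negative on $B(z,2^{k+1}r)$. Apply (c) to these two functions and to $u$ on the ring of index $k-2$. For $k\ge4$, we get
\[
 M_{k-2}-m_{k-2}\le(1-c)(M_k-m_k).
\]
On the largest ring with $2^{k+2}r\le R$, (c) gives $M_k\le Cm_k$. Since $m_k$ increases as $k$ decreases, iteration gives the result.

(e) If $O$ avoids $B(z,\sqrt{rR})$, use (d) to compare $u$ with the constant function $1$. Otherwise, use (b) and optional stopping.

(f) Define successive \emph{trials}. Each begins at the first visit to the disc after the end of the previous one, and ends when the walk has moved by $s/3$. Every subarc that we count contains the end of a trial. By (a), from the beginning of any trial, the walk has probability at least $c(\Lambda)$ of leaving the disc and tracing a circuit around it within $C(\Lambda)$ trials. It is then stopped. So the number of trials has an exponential tail. The vertices of the loop-erasure are visited by the walk in the same order, which gives the last assertion. \qed

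\subsection{Proof of Lemma~\ref{lem:branch}}

(a) Let $R=\sqrt{r|x-z|}$. If $B(z,R)$ meets $\SV_\d^c$, use Lemma~\ref{lem:walk}(b). Otherwise, condition on the walk up to its last visit to $B(z,r)$, and let $\eta$ be its loop-erasure at that time. Afterwards the walk is the Doob transform by the probability of leaving $\Omega_\d$ before hitting $B(z,r)$. By Harnack's inequality, this walk still traces a circuit with conditional probability at least $c$ in each dyadic ring between the radii $4r$ and $R/4$.

Such a circuit hits $\eta$ at a point preceding the first entrance of $\eta$ into $B(z,r)$, and erases the rest of $\eta$. The walk does not return to $B(z,r)$. So $\gamma_x$ has no vertex in $B(z,r)$, except with probability $C(r/R)^c$.

(b) By Lemma~\ref{lem:walk}(f), for every $s$ the number of non-overlapping subarcs of diameter at least $s$ is tight. This implies tightness of the curves \cite{AB}. By Lemma~\ref{lem:walk}(b), a walk which has come close to $O_\d$ is unlikely to travel far before being stopped. Hence the limits meet $O$ only at their endpoint.

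To prove simplicity we follow \cite{Schramm}. Fix $z$ and $s$. Let $\mathcal E$ be the event that the loop-erasure visits vertices $a$ and then $b$ in $B(z,s)$, with $|a-b|\le\eps$, and leaves $B(z,4s)$ in between. By a covering argument, it suffices to show that $\lim_{\eps\to0}\limsup_{\d\to0}\PP(\mathcal E)=0$.

Let $t_1<t_1'<t_2<\cdots$ be the successive times at which the walk enters $B(z,s)$ and leaves $B(z,4s)$. Their number is tight. Consider the maximal subarcs inside $B(z,4s)$ of the loop-erasure at time $t_j$ which meet $B(z,s)$ and have diameter at least $2s$. There are at most $j$ of them.

On $\mathcal E$, choose $j$ such that the last visit to $b$ lies in $[t_j,t_j')$. The last visit to a vertex of the loop-erasure between $a$ and $b$ and outside $B(z,4s)$ occurs before $t_j$. So $a$ lies on one of these subarcs, say $\beta$, and the walk never hits $\beta$ after $t_j$. Consider the first time after $t_j$ at which the walk is within $\eps$ of $\beta$. There are two cases.
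\begin{itemize}
\item The walk then moves by $\sqrt\eps$ without hitting $\beta$. For each $j$ and $\beta$, this has probability at most $C\eps^c$.
\item The walk is stopped before moving by $\sqrt\eps$. Then $a$ is within $3\sqrt\eps$ of $O_\d$, and yet the walk has traveled a distance $3s$ after visiting $a$. This has probability at most $C(\sqrt\eps/s)^c$.
\end{itemize}
Both bounds come from Lemma~\ref{lem:walk}(b). A union bound concludes.

(c) Let $x_1,\dots,x_k$ be $2^{-j_0}$-dense in $\overline\Omega$, and sample their branches first. At stage $j>j_0$, sample the branches from a maximal $2^{-j}$-separated subset of $\SV_\d$. At the last stage, when $2^{-j}$ is a large constant multiple of $\d$, use all the remaining vertices instead. By (H3), each stage involves at most $C4^j$ walks.

During stage $j$, every vertex is within $C2^{-j}$ of the current obstacle. Using circuits, a walk travels a distance $2^{-j/2}$ with probability at most $C\exp(-c2^{j/2})$. So, except with probability $\sum_{j>j_0}C4^j\exp(-c2^{j/2})$, every stopped branch has diameter at most $2\sum_{j>j_0}2^{-j/2}$. Both sums are smaller than $\eps$ for large $j_0$. \qed

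\end{document}
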